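\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathfrak C}}

\begin{document}

\title[$L$-functions at the edge of the critical strip]
{A short proof of Li's bound for $L$-functions at the edge of the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This paper gives a new proof of Xiannan Li's upper bound for $L(1)$, where $L(s)$ is
a general $L$-function whose coefficients may be very large. The only tool from
function theory that we need is the three lines theorem.

For a non-principal Dirichlet character $\chi$ modulo $q$, partial summation gives
$L(1,\chi)\ll\log q$. More generally, if $L(s)$ satisfies Ramanujan's conjecture,
then $L(1)$ is at most a power of $\log\R$, where $\R$ is the conductor. Without that
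conjecture, even the estimate $L(1)\ll_\epsilon\R^\epsilon$ takes work. Iwaniec
\cite{I1}, \cite{I2} proved it for cusp forms on $GL(2)$ by exploiting the
multiplicativity of the coefficients, and Molteni \cite{Mol} extended his method to
$GL(n)$. Brumley \cite{Br} treated Rankin-Selberg $L$-functions on
$GL(n_1)\times GL(n_2)$ for $n_1,n_2\le4$. Li \cite[Theorem 2]{Li} then showed that
\begin{equation}\label{li}
L(1)\ll\exp\left(Cd\,\frac{\log\R}{\log\log\R}\right)
\end{equation}
for all $L$-functions of degree $d$ satisfying the standard analytic axioms, with a
corresponding bound when there is a pole at $1$. His theorem covers Rankin-Selberg
$L$-functions of every degree, and later work continues to rely on it; see for
instance \cite{ST}.

Our starting point is that $L(s)$ has no zeros in $\Re s>1$, so that it has a
holomorphic $k$th root there. When $k$ is large, this root is very close to $1$ on
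the line $\Re s=3$. The three lines theorem, applied to $L^{1/k}-1$, shows that if
the root is large on $\Re s=1$, then its maximum must fall sharply as we move to the
right. The same theorem, applied to $L$ across the critical strip, shows that the
maximum can fall only slowly. For a suitable $k$ of size about
$\log\R/\log\log\R$ these conclusions are incompatible. Hence the root is bounded,
which is \eqref{li}.

\subsection{Relation to earlier arguments}

Li's proof adapts a method of Soundararajan \cite{Sound}, which Chandee \cite{Ch}
also developed for general $L$-functions on the critical line under GRH. It begins
with the Hadamard factorization and an explicit formula for $L'/L$. The trivial zeros
are estimated, the non-trivial zeros are discarded by positivity, and the remaining
sum over primes is bounded. This treats a point slightly to the right of $1$. The
bound is then carried to $1$ using the monotonicity of the completed $L$-function and
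a uniform estimate for ratios of gamma functions. None of these steps is needed
below.

Our ingredients have classical precedents. Interpolating between a line where
$\log L$ is small and the edge of a zero-free region is the idea of Littlewood's
proof that the Riemann hypothesis implies the Lindel\"of hypothesis
\cite[Theorem 14.2]{Ti}. Siegel \cite{Si} used the maximum principle in a related way
to study gaps between zeros, and Zhao \cite{Zh} has extended that argument to general
$L$-functions. Lemma \ref{crude} is a standard estimate in the manner of Rademacher
\cite{Ra}; a version using the same line $\Re s=-3/2$ appears in \cite[\S2.1]{Zh}.
Bounding a quantity in terms of itself is also the strategy of Iwaniec, who applies
it to sums of coefficients. What we have not found elsewhere is the argument of Lemma
\ref{root}, which combines the $k$th root with two uses of convexity to reach the
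boundary of the zero-free half-plane.

\subsection{Overview of paper}

The hypotheses and the theorem are stated in \S\ref{defs}, and the proof occupies
\S\ref{proofsec}. Two complementary remarks are collected in \S\ref{remarks}.

\subsection{Formal definitions}\label{defs}

We write $s=\sigma+it$, and work with the class of $L$-functions considered in
\cite{Li}. It is defined by four conditions.

\begin{itemize}
\item {\bf Euler product and Dirichlet series.} For some integer $d\ge1$ and complex
numbers $\alpha_j(p)$,
$$L(s)=\prod_p\prod_{j=1}^d\left(1-\frac{\alpha_j(p)}{p^s}\right)^{-1}
=\sum_{n\ge1}\frac{a_n}{n^s},$$
both expressions converging absolutely for $\sigma>1$. In particular
$|\alpha_j(p)|\le p$, and $L(s)\ne0$ for $\sigma>1$.

\item {\bf Analytic continuation.} For some integer $m\ge0$, the function
$(s-1)^mL(s)$ is entire.

\item {\bf Growth.} For some $\delta>0$ and every $\epsilon>0$, we have
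$L(s)\ll\exp\exp(\epsilon|t|)$ as $|t|\to\infty$ in the strip
$-\delta<\sigma<1+\delta$.

\item {\bf Functional equation.} There is a function $L^*(s)$ of degree $d$ obeying
the preceding three conditions, such that
\begin{equation}\label{fe}
L(s)=\omega\,Q^{1/2-s}\prod_{j=1}^d
\frac{\Gamma\bigl((1-s)/2+\bar\beta_j\bigr)}{\Gamma(s/2+\beta_j)}\;L^*(1-s).
\end{equation}
Here $|\omega|=1$, $\Re\beta_j>-1/2$ and $Q>0$.\footnote{Positivity of $Q$ is not
spelled out in \cite{Li}. Remark \ref{Qpos} shows that it is automatic.}
\end{itemize}

The conductor is
$$\R=(1+Q)\prod_{j=1}^d(3+|\beta_j|).$$
Since $\R>3$, the quantity $\log\log\R$ is positive.

\begin{theorem}[Li]\label{main}
There is an absolute constant $C$ such that, for every $L(s)$ as above and all
$1\le\sigma\le3$,
$$\left|(\sigma-1)^mL(\sigma)\right|\le
\exp\left(C(d+m)\frac{\log\R}{\log\log\R}\right).$$
At $\sigma=1$ the left side is defined by continuity.
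\end{theorem}

We have $d+m\le(1+m)d$ always, and $d+m\le2d$ if $m\le d$. Thus the exponent has the
form in \eqref{li}, with a constant that depends on $m$ alone and is absolute for
$m\le d$. This is the full statement of \cite[Theorem 2]{Li}.

\section{Proof of Theorem \ref{main}}\label{proofsec}

We use the three lines theorem in its Phragm\'en-Lindel\"of form
\cite[Theorems 12.8 and 12.9]{Ru}. Suppose that $f$ is holomorphic on the strip
$a\le\sigma\le b$, and that $f(s)\ll_\epsilon\exp\exp(\epsilon|t|)$ there for every
$\epsilon>0$. If $|f|\le M_a$ on $\sigma=a$ and $|f|\le M_b$ on $\sigma=b$, then
$$|f(s)|\le M_a^{\frac{b-\sigma}{b-a}}M_b^{\frac{\sigma-a}{b-a}}
\qquad(a\le\sigma\le b).$$
In particular, if $f$ is bounded and not identically zero, then
$\log\sup_t|f(\sigma+it)|$ is a convex function of $\sigma$.

\subsection{Two crude bounds}

We remove the pole by setting
$$F(s)=\left(\frac{s-1}{s+4}\right)^mL(s),\qquad\text{and we put}\quad D=2(d+m).$$
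Then $F$ is holomorphic for $\sigma>-4$, and $|F(s)|\le|L(s)|$ for $\sigma\ge-3/2$.
The first lemma records what we need from the Euler product.

\begin{lemma}\label{logF}
There is a holomorphic branch of $\log F(s)$ on $\sigma>1$ such that
$|\log F(3+it)|\le D$ for all real $t$.
\end{lemma}

\begin{proof}
For $\sigma>2$, a logarithm of $F$ is given by
$$\sum_p\sum_{j=1}^d\sum_{n\ge1}\frac{\alpha_j(p)^n}{np^{ns}}
-m\int_{-1}^4\frac{du}{s+u}.$$
It continues to $\sigma>1$ because $F$ has no zeros there. Since
$|\alpha_j(p)|\le p$, its modulus on $\sigma=3$ is at most
$d\log\zeta(2)+m\log(7/2)\le D$.
\end{proof}

The second lemma is the only place where the functional equation is used.

\begin{lemma}\label{crude}
For $-3/2\le\sigma\le3$ we have $|F(s)|\le\R^2|s+4|^{2d}$.
\end{lemma}

\begin{proof}
On $\sigma=3$ we have $|F(s)|\le\zeta(2)^d$, which is enough. On $\sigma=-3/2$, put
$z_j=s/2+\beta_j$. Then $(1-s)/2+\bar\beta_j$ is the complex conjugate of $z_j+2$, so
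the $j$th gamma quotient in \eqref{fe} has modulus $|z_j(z_j+1)|$. Both $|z_j|$ and
$|z_j+1|$ are at most $\frac12(1+|\beta_j|)|s+4|$. Also
$|L^*(1-s)|\le\zeta(3/2)^d\le4^d$. Therefore
$$|F(s)|\le Q^2\prod_{j=1}^d(1+|\beta_j|)^2|s+4|^2\le\R^2|s+4|^{2d}.$$

It remains to apply the three lines theorem to $F(s)(s+4)^{-2d}$. Its growth
condition, in which the constants may depend on $L$, holds for
$-\delta<\sigma<1+\delta$ by hypothesis. It holds to the right of that strip by
absolute convergence, and to the left by \eqref{fe} and Stirling's formula.
\end{proof}

\subsection{Taking a $k$th root}

The next lemma is the main step.

\begin{lemma}\label{root}
Let $0<\eta\le1$ and $k=\eta\log\R+De^{6/\eta}$. Then
$$|F(s)|\le|s+4|^k\qquad(1\le\sigma\le3).$$
\end{lemma}

\begin{proof}
For $-3/2\le\sigma\le3$, define
$$N(\sigma)=\sup_{t\in\mathbb R}\frac{|F(\sigma+it)|^{1/k}}{|\sigma+4+it|}.$$
Since $k\ge2d$, Lemma \ref{crude} gives $N(\sigma)\le\R^{2/k}$. The three lines
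theorem for $F(s)(s+4)^{-k}$ then shows that $\log N(\sigma)$ is convex. By Lemma
\ref{logF}, $N(3)\le e/7<1$. It is therefore enough to prove that $N(1)\le1$.

Suppose instead that $A=N(1)>1$. By convexity, $N(\sigma)\le A$ for $1\le\sigma\le3$.
We estimate $N(1+\eta)$ from below and from above.

First, comparing slopes of the convex function $\log N$ gives
$$\frac{\log N(1+\eta)-\log A}{\eta}\ge\frac{\log A-\log N(-3/2)}{5/2}
\ge-\frac{4\log\R}{5k}>-\frac1\eta.$$
Hence
\begin{equation}\label{lower}
N(1+\eta)>A/e.
\end{equation}

Second, consider the holomorphic function
$$h(s)=\frac{\exp\bigl(k^{-1}\log F(s)\bigr)-1}{s+4}\qquad(\sigma>1).$$
For $1<\sigma\le3$ we have $|h(s)|\le A+1/5\le2A$. On $\sigma=3$, Lemma \ref{logF}
gives $|k^{-1}\log F(s)|\le e^{-6/\eta}$. As $|e^w-1|\le2|w|$ for $|w|\le1$, it
follows that $|h(s)|\le2Ae^{-6/\eta}$ on this line. Apply the three lines theorem to
$h$ on $a\le\sigma\le3$, and let $a$ decrease to $1$. We obtain
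$$|h(1+\eta+it)|\le2A\bigl(e^{-6/\eta}\bigr)^{\eta/2}=2Ae^{-3}<A/10.$$
Consequently
$$N(1+\eta)\le\frac A{10}+\frac15<\frac{3A}{10}.$$
This contradicts \eqref{lower}, since $3/10<1/e$.
\end{proof}

\subsection{Proof of the theorem}

Only the choice of $\eta$ remains.

\begin{proof}
For real $1\le\sigma\le3$, Lemma \ref{root} gives
$$\left|(\sigma-1)^mL(\sigma)\right|=(\sigma+4)^m|F(\sigma)|\le7^{k+m}.$$
Write $y=\log\R>1$ and take $\eta=\min(1,12/\log y)$. Then
$e^{6/\eta}=\max(e^6,\sqrt y)\le e^6\sqrt y$, and so
$$k+m\le\frac{12y}{\log y}+(2e^6+1)(d+m)\sqrt y.$$
Since $\sqrt y\le y/\log y$ for all $y>1$, the theorem follows with
$C=(13+2e^6)\log7$.
\end{proof}

\section{Some remarks on the hypotheses}\label{remarks}

\begin{remark}
After Lemmas \ref{logF} and \ref{crude}, the proof uses nothing about $F$ except its
holomorphy and the conclusions of those lemmas. No better order of magnitude can be
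deduced from this information. Indeed, for an integer $n\ge2$, the function
$$F(s)=\bigl(1+n^{(1-s)/2}\bigr)^n$$
has no zeros in $\sigma>1$, satisfies $|\log F(3+it)|\le2$, and is bounded by
$(2n^{5/4})^n$ for $\sigma\ge-3/2$. It thus satisfies both conclusions with $d=1$,
$m=0$ and $\R^2=(2n^{5/4})^n$, while
$$\log F(1)=n\log2\asymp\frac{\log\R}{\log\log\R}.$$
This example is not an $L$-function, and we make no claim that Theorem \ref{main} is
sharp for $L$-functions.
\end{remark}

\begin{remark}\label{Qpos}
Suppose that \eqref{fe} is assumed only for some non-zero complex $Q$, with powers
defined by $\log Q=\log|Q|+i\theta$. We check that $\theta=0$. The computation in
Lemma \ref{crude} now gives $F(s)\ll|s+4|^{2d}e^{\theta t}$ on $\sigma=-3/2$, with a
constant depending on $L$. The function
$$F(s)(s+4)^{-2d}\exp\bigl(-i\theta(s-4)^2/11\bigr)$$
is then bounded on the lines $\sigma=-3/2$ and $\sigma=4$, because the last factor
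has modulus $e^{2\theta(\sigma-4)t/11}$. It satisfies the growth condition as before,
so it is bounded between these lines. In particular
$F(3+it)\ll|7+it|^{2d}e^{2\theta t/11}$ for all real $t$. But Lemma \ref{logF}, which
does not use \eqref{fe}, gives $|F(3+it)|\ge e^{-D}$. This forces $\theta=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} F. Brumley, \emph{Second order average estimates on local data of cusp
forms}, Arch. Math. (Basel) \textbf{87} (2006), 19--32.

\bibitem{Ch} V. Chandee, \emph{Explicit upper bounds for $L$-functions on the
critical line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4049--4063.

\bibitem{I1} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$},
Acta Arith. \textbf{56} (1990), 65--82.

\bibitem{I2} H. Iwaniec, \emph{The spectral growth of automorphic $L$-functions},
J. Reine Angew. Math. \textbf{428} (1992), 139--159.

\bibitem{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical
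strip}, Int. Math. Res. Not. IMRN (2010), no.~4, 727--755; arXiv:0904.0850.

\bibitem{Mol} G. Molteni, \emph{Upper and lower bounds at $s=1$ for certain Dirichlet
series with Euler product}, Duke Math. J. \textbf{111} (2002), 133--158.

\bibitem{Ra} H. Rademacher, \emph{On the Phragm\'en-Lindel\"of theorem and some
applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Ru} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Si} C. L. Siegel, \emph{On the zeros of the Dirichlet $L$-functions},
Ann. of Math. (2) \textbf{46} (1945), 409--422.

\bibitem{Sound} K. Soundararajan, \emph{Moments of the Riemann zeta function},
Ann. of Math. (2) \textbf{170} (2009), 981--993.

\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a
Ramanujan hypothesis}, with an appendix by F. Brumley, Duke Math. J. \textbf{168}
(2019), 1231--1268.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd
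ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Zh} T. Zhao, \emph{Upper bounds on gaps between zeros of $L$-functions},
arXiv:2511.13898.

\end{thebibliography}

\end{document}
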